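\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dF}{d_F}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\FSD}[1]{#1\textrm{-}\mathrm{FSD}}

\title{A Short Proof for Deterministic Subtrajectory Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $(\ell,\Delta)$-clustering of a trajectory $T$ covers $T$ by subcurves, each within Fr\'echet distance $\Delta$ of a reference curve with at most $\ell$ vertices. Let $T$ have $n$ vertices, and let $k$ be the least number of reference curves needed. Van der Hoog, van der Horst and Ophelders (ICALP 2025) showed that an $(\ell,4\Delta)$-clustering of size at most $51k\ln(6n)+1$ can be computed deterministically in $\bigO(kn^3\log^4 n)$ time and $\bigO(n^3)$ space.

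We give a short proof of this theorem from the basic properties of the free space diagram. It needs no curve-restricted simplification, no reachability graph and no rerouting of matchings. The bounds improve slightly, to size $36k\ln(2n)+1$ and time $\bigO(kn^3\log^3 n)$.
\end{abstract}

\section{Introduction}

Subtrajectory clustering looks for a few simple curves that describe the recurring parts of a long trajectory $T$. We use the formulation of Akitaya, Br\"uning, Chambers and Driemel~\cite{ABCD}. Reference curves have at most $\ell$ vertices, and every point of $T$ must lie on a subcurve within Fr\'echet distance $\Delta$ of one of them. Finding the minimum number $k$ of reference curves is NP-hard, so known algorithms relax both $k$ and $\Delta$.

The first such algorithms were randomized~\cite{ABCD,BCD}. Conradi and Driemel~\cite{CD23} gave a deterministic greedy algorithm with radius $11\Delta$. Van der Hoog, van der Horst and Ophelders~\cite{HHO} reduced the radius to $4\Delta$, the time to $\bigO(kn^3\log^4 n)$ and the space to $\bigO(n^3)$. Conradi and Driemel~\cite{CD25} then obtained a faster algorithm, which uses the simplification theorem of~\cite{HHO} and adds sweep techniques that maintain coverage implicitly. See Table~\ref{tab:results}.

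\begin{table}[ht]
\centering
\begin{tabular}{l|l|l|l}
\# Clusters & Radius & Time & Source\\ \hline
\rule{0pt}{2.6ex}$\bigO(k\log n)$ & $11\Delta$ & $\tilde\bigO(kn^4\ell+n^4\ell^2)$ & \cite{CD23}\\
$51k\ln(6n)+1$ & $4\Delta$ & $\bigO(kn^3\log^4 n)$ & \cite{HHO}\\
$k(96\ln n+128)$ & $4\Delta$ & $\bigO((n^2\ell+\sqrt{k}\,n^{5/2})\log^2 n)$ & \cite{CD25}\\
$36k\ln(2n)+1$ & $4\Delta$ & $\bigO(kn^3\log^3 n)$ & Theorem~\ref{thm:main}
\end{tabular}
\caption{Deterministic algorithms for a trajectory with $n$ vertices.}
\label{tab:results}
\end{table}

\paragraph{Results.}
We reprove the main theorem of~\cite{HHO} with the same radius and space, and with slightly better size and time. The contribution is the simpler proof. We do not match the running time of~\cite{CD25}.

\paragraph{Methodology and contribution.}
We keep the plan of~\cite{CD23,HHO}: simplify $T$, select finitely many subcurves of the simplification as candidates, and run greedy set cover. Defining candidates by extreme points of the free space, and allowing them to be reversed, goes back to~\cite{BCD,CD23}. Cutting them at vertices and into pieces of power-of-two length is due to~\cite{HHO}. We replace the three technical parts of the proof in~\cite{HHO}.

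\begin{itemize}
\item \emph{Simplification.} In~\cite{HHO}, each reference curve is replaced by a subcurve with at most $\ell+2$ vertices. This is achieved by placing vertices in the interior of edges of $T$, with an extension of the stabbing wedges of~\cite{GHMS}. We observe that $2\ell$ vertices are enough, because the subcurve is cut into pieces anyway. It then suffices to delete vertices of $T$ for as long as possible, and to apply a short argument of de Berg, Cook and Gudmundsson~\cite{dBCG}.

\item \emph{Discretization.} The proofs in~\cite{CD23,HHO} move the ends of a matching to critical coordinates and repair the matching case by case. We only ever truncate a matching. The points that are cut off are covered one at a time, by convexity within a single cell (Lemma~\ref{lem:gap}).

\item \emph{Coverage.} In~\cite{HHO}, two sweep algorithms run on a reachability graph, which is built from Widmayer's graph for rectilinear shortest paths~\cite{Wid}. To compare candidates, however, we need only the union of the subcurves that each one matches. This union comes from one forward and one backward pass of the algorithm of Alt and Godau~\cite{AG}.
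\end{itemize}

\section{Preliminaries}

A \emph{curve} with $q$ vertices is a map $P\colon[1,q]\to\mathbb{R}^d$ that is affine between consecutive integers, and we write $|P|=q$. For $x\le x'$, the vertices of the subcurve $P[x,x']$ are its two endpoints and the points $P(r)$ for integers $x<r<x'$. A single point counts as a segment with equal endpoints. As usual, $d$ is constant and we work in the real RAM with square roots.

\paragraph{Fr\'echet distance and free space.}
The \emph{Fr\'echet distance} $\dF(P,Q)$ is the minimum of $\max_t\|P(f(t))-Q(g(t))\|$ over non-decreasing surjections $f,g$ from $[0,1]$ onto the domains of $P$ and $Q$. It satisfies the triangle inequality. The \emph{free space} is
\[
\FSD{\delta}(P,Q)=\{(x,y) : \|P(x)-Q(y)\|\le\delta\}.
\]
We call $y$ the \emph{height} of $(x,y)$. The \emph{cells} are the squares $[i,i+1]\times[j,j+1]$ with $i,j$ integers. A path is \emph{monotone} if it is non-decreasing in both coordinates. We use two standard facts~\cite{AG}.
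\begin{enumerate}
\item[(F1)] We have $\dF(P[x,x'],Q[y,y'])\le\delta$ if and only if $\FSD{\delta}(P,Q)$ contains a monotone path from $(x,y)$ to $(x',y')$. This can be tested in $\bigO(|P||Q|)$ time.
\item[(F2)] The free part of a cell is compact and convex, and is cut out of the cell by one quadratic inequality. In particular, two segments are within Fr\'echet distance $\delta$ if their corresponding endpoints are within distance $\delta$.
\end{enumerate}

\paragraph{Input and output.}
We are given a curve $T$ with $n\ge2$ vertices, an integer $\ell\ge2$ and a real $\Delta\ge0$. We use the terminology of~\cite{HHO}.

\begin{definition}
An \emph{$(\ell,\delta)$-pathlet} $(P,\I)$ consists of a \emph{reference curve} $P$ with $|P|\le\ell$ and a set $\I$ of intervals $[a,b]\subseteq[1,n]$ that satisfy $\dF(P,T[a,b])\le\delta$. An \emph{$(\ell,\delta)$-clustering} is a set of such pathlets whose intervals together cover $[1,n]$.
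\end{definition}

Let $k=k_\ell(\Delta)$ be the minimum size of an $(\ell,\Delta)$-clustering. Using the edges of $T$ as reference curves shows that $k<n$. The \emph{coverage} of a curve $Q$ is always taken at radius $4\Delta$:
\[
\Cov(Q)=\bigcup\{[a,b] : \dF(Q,T[a,b])\le4\Delta\}.
\]

\section{Algorithmic outline}

\begin{enumerate}
\item We delete vertices of $T$ to obtain a curve $S$. At radius $4\Delta$, any reference curve can be replaced by a subcurve of $S$ with at most $2\ell$ vertices (Section~\ref{sec:simp}).
\item We select $\bigO(n^2\log n)$ candidates on $S$, each with at most $\ell$ vertices. Any $(\ell,\Delta)$-pathlet is covered by twelve of them (Section~\ref{sec:cand}).
\item We replace $[1,n]$ by $\bigO(n^3)$ points and cover these greedily (Sections~\ref{sec:greedy} and~\ref{sec:main}). The one subroutine, which computes the coverage and the pathlet of a candidate, is given in Section~\ref{sec:reach}.
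\end{enumerate}

\section{Simplification by deleting vertices}
\label{sec:simp}

Call a pair of indices $i<j$ a \emph{shortcut} if $\dF(\overline{T(i)T(j)},T[i,j])\le2\Delta$. Start with the list $1,\dots,n$. While the two neighbours of some entry form a shortcut, delete that entry. Each of the fewer than $n$ deletions is found with at most $n$ tests, so by (F1) this takes $\bigO(n^3)$ time.

Let $1=v_1<\dots<v_m=n$ be the final list, and let $S$ be the curve with vertices $S(r)=T(v_r)$. Every pair $(v_r,v_{r+1})$ is a shortcut, and no pair $(v_r,v_{r+2})$ is one. Simplifications with the latter property, and the first paragraph of the next proof, come from~\cite{dBCG}; see also~\cite{BCD}.

\begin{lemma}
\label{lem:simp}
For every $(\ell,\Delta)$-pathlet $(P,\I)$ there is an interval $[x,x']\subseteq[1,m]$, with at most $2\ell-2$ integers in its interior, such that $\dF(S[x,x'],T[a,b])\le4\Delta$ for all $[a,b]\in\I$.
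\end{lemma}

\begin{proof}
Suppose that $T[s,t]$ is within Fr\'echet distance $\Delta$ of a segment. We claim that $[s,t]$ contains at most two of the indices $v_r$. Otherwise it contains some $[v_r,v_{r+2}]$, and restricting the matching gives a segment $e$ with $\dF(e,T[v_r,v_{r+2}])\le\Delta$. By (F2), also $\dF(e,\overline{T(v_r)T(v_{r+2})})\le\Delta$. Then $(v_r,v_{r+2})$ is a shortcut, a contradiction.

We may assume that $\I$ contains an interval $[a_0,b_0]$. The matching with $P$ cuts $T[a_0,b_0]$ into at most $\ell-1$ pieces, each within distance $\Delta$ of an edge of $P$. So $[a_0,b_0]$ contains at most $2\ell-2$ of the indices $v_r$.

Concatenating the matchings of the shortcuts $(v_r,v_{r+1})$ gives a monotone path in $\FSD{2\Delta}(S,T)$ through all points $(r,v_r)$. Take a subpath from a point $(x,a_0)$ to a point $(x',b_0)$. Every integer $r$ with $x<r<x'$ has $v_r\in[a_0,b_0]$, so there are at most $2\ell-2$ such integers. Finally, for all $[a,b]\in\I$,
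\[
\dF(S[x,x'],T[a,b])\le\dF(S[x,x'],T[a_0,b_0])+\dF(T[a_0,b_0],P)+\dF(P,T[a,b])\le4\Delta.\qedhere
\]
\end{proof}

\section{Candidate reference curves}
\label{sec:cand}

Let $F=\FSD{4\Delta}(S,T)$. In each cell that meets $F$, choose a leftmost, a rightmost, a lowest and a highest point of its free part. The \emph{marks} are the $x$-coordinates of these points, together with the integers $1,\dots,m$. Each interval $[r,r+1]$ contains at most $4(n-1)+2\le4n$ marks. A \emph{gap} is an open interval between two consecutive marks.

\begin{lemma}
\label{lem:gap}
If $(z,y)\in F$ and $z$ lies in the gap $(\alpha,\beta)$, then $y$ lies in the coverage of the segment $S[\alpha,\beta]$ or in the coverage of its reversal.
\end{lemma}

\begin{proof}
Let $K$ be the free part of a cell containing $(z,y)$. Its four chosen points lie outside the open strip $\alpha<x<\beta$. Walk in a straight line from $(z,y)$ towards each of them, and stop at the boundary of the strip. By convexity these walks stay in $K$. The walks towards the leftmost and rightmost points show that $K$ meets both boundary lines. The other two end at a point $p^-$ of height at most $y$ and a point $p^+$ of height at least $y$.

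It follows that $K$ contains points $(\alpha,y_1)$ and $(\beta,y_2)$ with $y$ between $y_1$ and $y_2$, possibly equal to one of them. Indeed, if $p^-$ and $p^+$ lie on different boundary lines, take these two points. Otherwise take the point of height $y$ on $\overline{p^-p^+}$, and any point of $K$ on the other line.

By (F2), $S[\alpha,\beta]$ is within Fr\'echet distance $4\Delta$ of $\overline{T(y_1)T(y_2)}$. The latter segment is $T[y_1,y_2]$ if $y_1\le y_2$, and the reversal of $T[y_2,y_1]$ otherwise.
\end{proof}

A \emph{span} of a list $z_1<\dots<z_t$ is an interval $[z_i,z_j]$ with $j-i\in\{0,1,2,4,8,\dots\}$. Every interval $[z_i,z_j]$ is a union of at most two spans: if $2^h\le j-i<2^{h+1}$, take $[z_i,z_{i+2^h}]$ and $[z_{j-2^h},z_j]$.

\begin{definition}
Let $L_0$ be the list $1,\dots,m$. For $1\le r<m$, let $L_r$ be the sorted list of marks in $[r,r+1]$. The \emph{candidates} are the curves $S[s,t]$ with at most $\ell$ vertices for which $[s,t]$ is a span of one of these lists, together with their reversals.
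\end{definition}

The list $L_0$ gives $\bigO(n\log n)$ candidates with at most $n$ vertices each. Each other list gives $\bigO(n\log n)$ segments. Hence
\begin{equation}
\label{eq:total}
\sum_{\text{candidates }Q}|Q|=\bigO(n^2\log n),
\end{equation}
and the candidates can be listed within this time bound.

\begin{lemma}
\label{lem:twelve}
For every $(\ell,\Delta)$-pathlet $(P,\I)$ there are at most twelve candidates whose coverages together contain every interval of $\I$.
\end{lemma}

\begin{proof}
Take $[x,x']$ from Lemma~\ref{lem:simp}. We first cover $[x,x']$ by at most two gaps and at most eight spans, where each span lies inside $[x,x']$ and defines a candidate.

If $[x,x']$ contains no mark, one gap suffices. Otherwise let $u$ and $w$ be its first and last marks. Two gaps cover $[x,x']\setminus[u,w]$. If there is no integer strictly between $u$ and $w$, then both belong to one list $L_r$ with $r\ge1$, and two spans suffice. Otherwise let $i$ and $j$ be the first and last such integers. Then $u,i\in L_{i-1}$ and $j,w\in L_j$. Since $j-i\le2\ell-3$, we can cut $[i,j]$ at an integer into two intervals of length at most $\ell-1$. This divides $[u,w]$ into four intervals. Each has both endpoints in one list and defines a subcurve with at most $\ell$ vertices, so each is a union of at most two spans that define candidates.

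We select the candidates of these spans. For each of the gaps $(\alpha,\beta)$ we also select $S[\alpha,\beta]$ and its reversal, which are candidates because $\alpha$ and $\beta$ are consecutive in some $L_r$. This makes at most $8+4=12$ candidates.

Now let $y\in[a,b]\in\I$. By Lemma~\ref{lem:simp}, $F$ contains a monotone path from $(x,a)$ to $(x',b)$. This path passes through some point $(z,y)$. If $z$ lies in one of the gaps, Lemma~\ref{lem:gap} applies. Otherwise $z$ lies in one of the spans $[s,t]\subseteq[x,x']$. The part of the path above $[s,t]$ then shows that $y\in\Cov(S[s,t])$.
\end{proof}

\section{The universe and greedy set cover}
\label{sec:greedy}

The \emph{free intervals} of a point $p\in\mathbb{R}^d$ are the non-empty sets $\{y\in[j,j+1]:\|p-T(y)\|\le4\Delta\}$ for $j=1,\dots,n-1$. They are closed intervals. Extending a monotone path vertically at both ends gives the following.

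\begin{observation}
\label{obs:extend}
Let $\dF(Q,T[a,b])\le4\Delta$. Then $\dF(Q,T[a',b'])\le4\Delta$ for some $[a',b']\supseteq[a,b]$, where $a'$ is the lower end of a free interval of the first point of $Q$, and $b'$ is the upper end of a free interval of the last point of $Q$.
\end{observation}

Let $Y$ be the set of endpoints of the free intervals of $S(x)$, over all marks $x$. There are at most $4n^2$ marks, so $|Y|\le8n^3$. Also $1,n\in Y$, since $S$ and $T$ have the same endpoints. The \emph{universe} $\U$ is the set of midpoints between consecutive elements of $Y$.

The algorithm works in rounds. Each round picks a candidate whose coverage contains the largest number of uncovered points of $\U$, and the algorithm stops when $\U$ is covered. The analysis is the usual one for greedy set cover~\cite{Chv}.

\begin{lemma}
\label{lem:greedy}
The algorithm picks at most $36k\ln(2n)+1$ candidates, and the union of their coverages is $[1,n]$.
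\end{lemma}

\begin{proof}
Applying Lemma~\ref{lem:twelve} to an optimal clustering gives at most $12k$ candidates that cover $\U$. So each round covers at least a $\frac1{12k}$ fraction of the remaining points. After $t$ rounds, fewer than $8n^3e^{-t/(12k)}$ points remain. Hence none remain after $\lceil36k\ln(2n)\rceil$ rounds.

By Observation~\ref{obs:extend}, the coverage of a candidate is a union of closed intervals with endpoints in $Y$. If it contains the midpoint of two consecutive elements of $Y$, it therefore contains the closed interval between them. These intervals cover $[1,n]$.
\end{proof}

\section{Subtrajectory clustering}
\label{sec:main}

To implement a round we use the following lemma, which we prove in Section~\ref{sec:reach}.

\begin{lemma}
\label{lem:reach}
Let $Q$ be a curve with $q\le n$ vertices. Using $\bigO(qn)$ space, we can compute
\begin{enumerate}
\item[(a)] the set $\Cov(Q)$, as $\bigO(qn)$ disjoint intervals in sorted order, in $\bigO(qn\log n)$ time;
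\item[(b)] a $(q,4\Delta)$-pathlet $(Q,\I)$ with $|\I|<n$ and $\bigcup\I=\Cov(Q)$, in $\bigO(qn^2)$ time.
\end{enumerate}
\end{lemma}

\begin{theorem}
\label{thm:main}
Let $T$ be a trajectory with $n$ vertices, let $\ell\ge2$ be an integer and let $\Delta\ge0$. An $(\ell,4\Delta)$-clustering of $T$ with at most $36k_\ell(\Delta)\ln(2n)+1$ pathlets can be computed deterministically in $\bigO(k_\ell(\Delta)\,n^3\log^3n)$ time and $\bigO(n^3)$ space.
\end{theorem}

\begin{proof}
We compute $S$, the candidates and the sorted set $\U$ in $\bigO(n^3\log n)$ time and $\bigO(n^3)$ space. The uncovered points of $\U$ are kept in a sorted array.

In each round we go through the candidates one at a time. For a candidate $Q$ we compute $\Cov(Q)$ by Lemma~\ref{lem:reach}(a), count the uncovered points in it with two binary searches per interval, and release the memory. By~\eqref{eq:total}, this takes $\bigO(n^3\log^2n)$ time over all candidates. For the best candidate we output the pathlet of Lemma~\ref{lem:reach}(b) and remove the newly covered points from the array. Both steps take $\bigO(n^3)$ time.

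By Lemma~\ref{lem:greedy}, the output is an $(\ell,4\Delta)$-clustering of the stated size, and there are $\bigO(k\log n)$ rounds. This gives the running time. Since $k<n$, the output takes only $\bigO(n^2\log n)$ space.
\end{proof}

\section{Reachability}
\label{sec:reach}

\begin{proof}[Proof of Lemma~\ref{lem:reach}]
All paths in this proof are monotone paths in $\FSD{4\Delta}(Q,T)\subseteq[1,q]\times[1,n]$. We first recall the propagation of Alt and Godau~\cite{AG}. Let $A$ consist of either one free point or all free points on the line $x=1$. Let $R(A)$ be the set of points reachable by a path from $A$.

Consider a cell with free part $K$. Let $y_0$ be the least height of a point of $R(A)$ on its left side, and let $x_0$ be the least $x$-coordinate of a point of $R(A)$ on its bottom side. Either value is $\infty$ if there is no such point. A path from $A$ first meets the cell on one of these two sides. By convexity, it can continue in a straight line to any point of $K$ that is weakly above and to the right. Hence
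\begin{equation}
\label{eq:cell}
R(A)\cap K=\{(x,y)\in K : x\ge x_0\ \text{ or }\ y\ge y_0\}.
\end{equation}
The values $x_0$ and $y_0$ follow in constant time from $A$ and the neighbouring cells to the left and below. Processing the cells row by row thus gives $R(A)$ in $\bigO(qn)$ time and space.

(a) Compute the set $R^+$ of points reachable from the line $x=1$. Symmetrically, compute the set $R^-$ of points from which the line $x=q$ is reachable. A point lies on a path from $x=1$ to $x=q$ exactly when it lies in $R^+\cap R^-$. By (F1), $\Cov(Q)$ is therefore the set of heights of $R^+\cap R^-$. By~\eqref{eq:cell} and its counterpart for $R^-$, the part of $R^+\cap R^-$ in a cell is a union of at most four sets, each the intersection of $K$ with an axis-parallel rectangle. By (F2), the heights of each such set form an interval that we can compute in constant time. We sort and merge these $\bigO(qn)$ intervals.

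(b) For the lower end $a$ of each of the fewer than $n$ free intervals of $Q(1)$, compute $R(\{(1,a)\})$. If this set meets the line $x=q$, let $(q,b)$ be its highest point on that line, and add $[a,b]$ to $\I$. By (F1), $(Q,\I)$ is a $(q,4\Delta)$-pathlet. By Observation~\ref{obs:extend}, $\bigcup\I=\Cov(Q)$.
\end{proof}

\section{Conclusion}

The theorem of~\cite{HHO} follows from two geometric facts. A subcurve that is close to a segment keeps at most two vertices under vertex deletion, and a gap, taken in both directions, covers the height of every free point above it. The pathlet-preserving simplification of~\cite{HHO} has a stronger guarantee than Lemma~\ref{lem:simp}, but the clustering theorem does not need that guarantee.

\paragraph{Future work.}
The radius grows only in the last inequality of Lemma~\ref{lem:simp}. All later steps work for any radius in place of $4\Delta$. Hence an efficiently computable curve $S$ of linear size that satisfies this lemma with a smaller radius, even with $\bigO(\ell)$ in place of $2\ell-2$, would give clusterings of size $\bigO(k\log n)$ with that radius.

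\end{document}
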